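\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\def\qed{\hfill$\Box$}

\begin{document}

\title{Pointwise Redundancy and Critical Behavior\\ in Lossy Coding of Sources with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pointwise redundancy of fixed-distortion codes for Markov and hidden Markov sources. For almost every distortion level $D$, the shortest description of $n$ symbols has length $nR(D)$ plus an ergodic sum plus a polylogarithmic term, with probability one. For every $D$ it is a maximum of such expressions, up to $O(\log n)$. The ergodic sum has order $\sqrt n$ unless the source is the hardest one to compress among those with the same admissible strings. Under Hamming distortion, the uniform memoryless source is the only exception with full support, but there are other exceptions among constrained sources.
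\end{abstract}

\section{Introduction}

Let $\{X_n\}$ be a stationary source with finite alphabet $A$, to be reproduced in a finite alphabet $\hat A$ with $|\hat A|\ge2$. Fix $\rho:A\times\hat A\to[0,M]$ with $\min_b\rho(a,b)=0$ for all $a$. For strings of equal length write $\rho(x,y)=\sum_i\rho(x_i,y_i)$.

A \emph{code at distortion level $D$} assigns to each $x\in A^n$ a reproduction $\phi_n(x)\in\hat A^n$ with $\rho(x,\phi_n(x))\le nD$, and describes the reproductions by prefix-free binary words. Let $\ell_n=\ell_n(X_1^n)$ be the length of the description. All logarithms are natural and all lengths are in nats. The \emph{pointwise redundancy} is $\ell_n-nR(D)$, where $R$ is the rate-distortion function.

For memoryless sources this quantity is well understood. Kontoyiannis \cite{K00} found a function $f$ of mean zero such that the optimal codes satisfy
\begin{equation}\label{eq:iid}
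\ell_n=nR(D)+\sum_{i=1}^nf(X_i)+O(\log n)\qquad\mbox{with prob.\ 1.}
\end{equation}
The redundancy therefore has order $\sqrt n$, except in the \emph{critical} case $f=0$, where it is logarithmic. Dembo and Kontoyiannis \cite{DK} studied when the critical case occurs and showed that it is essentially confined to uniform sources. The variance of $f$ also governs fixed-length codes \cite{KV}. The logarithmic terms have recently been found by Tan \cite{Tan} for fixed-length codes and by Fan \cite{Fan} for the expected length.

Much less is known when the source has memory. Kieffer \cite{Kie} obtained the first-order term. Kontoyiannis and Zhang \cite{KZ} expressed optimal lengths through the probabilities of distortion balls under optimal measures on $\hat A^n$, but these probabilities remain to be evaluated. Second-order expansions are available for Gaussian sources \cite{TK,TaK}. For the symmetric binary Markov chain, Krishnamachari \cite{Kr} proved that the normalized variance of the block tilted information has a positive limit wherever $R$ is differentiable, and left its achievability open. Two examples show what can be computed directly.

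\begin{example}[Lossless Compression]
For an ergodic Markov chain with entropy rate $H$, the lossless analog of (\ref{eq:iid}) holds with summands $-\log P(X_i|X_{i-1})-H$; see \cite{K97}. Their asymptotic variance vanishes exactly when the chain has maximal entropy among the sources with the same allowed transitions.
\end{example}

\begin{example}[Binary Markov Source]
Take a symmetric binary Markov chain and Hamming distortion. Below Gray's threshold \cite{Gray}, the optimal backward channel is memoryless, and the tilted information differs from $-\log P(X_1^n)$ by a constant. Above the threshold no formula is known for $R(D)$ or for the optimal reproduction law.
\end{example}

In this paper we extend (\ref{eq:iid}), with a polylogarithmic remainder and for almost every $D$, to all finite-state sources (Theorem~1). Theorem~2 gives an expansion with remainder $O(\log n)$ at every $D$. Theorem~3 and its corollaries identify the critical sources.

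The proofs use no formula for the optimal reproduction law. The main difficulty is that we also have no control on the curvature of $R$, which in the memoryless case bounds the cost of meeting the distortion constraint exactly. We show that the integral of this cost over $D$ is controlled by a quantity that does not involve the curvature, and we estimate that quantity one dyadic scale at a time. Section~II states the results and Section~III proves them.

\section{Results}

Throughout, $X_i$ is a function of $S_i$, where $\{S_i;\,i\in\mathbb Z\}$ is a stationary, irreducible, aperiodic Markov chain with finitely many states. Zero transition probabilities are allowed. Let $P_n$ be the law of $X_1^n$, let $A_n$ be its support, let $\theta$ be the shift, and put $L=\log|\hat A|$.

For $\lambda\ge0$ and distributions $\mu$ on $A^n$ and $Q$ on $\hat A^n$, define
\[
Z_{Q,\lambda}(x)=\sum_yQ(y)e^{-\lambda\rho(x,y)},\qquad
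F_n(\mu,\lambda)=\min_QE_\mu[-\log Z_{Q,\lambda}(X)].
\]
Equivalently, $F_n(\mu,\lambda)$ is the minimum of $I(X;Y)+\lambda E\rho(X,Y)$ when $X$ has law $\mu$. Write $F_n(\lambda)=F_n(P_n,\lambda)$ and $F(\lambda)=\lim_nF_n(\lambda)/n=\inf_nF_n(\lambda)/n$. The function $F$ is concave, nondecreasing and $M$-Lipschitz, with $F(0)=0$ and $F\le L$. For $D>0$ we have (see \cite{Ber})
\[
R(D)=\max_{\lambda\ge0}\,[F(\lambda)-\lambda D].
\]
We call any maximizer a \emph{slope of $D$}. It is at most $L/D$, and it equals $-R'(D)$ when the derivative exists.

\subsection{Pointwise Redundancy}

In Section~III-A we construct, for each $\lambda\ge0$, a function $f_\lambda$ of the past $(\ldots,X_{-1},X_0)$ with $Ef_\lambda=0$ and $Ee^{|f_\lambda|}<\infty$. Put
\[
T_n(\lambda)=\sum_{i=1}^nf_\lambda(\ldots,X_{i-1},X_i).
\]

\begin{theorem}$\;$\\
$(a)$ For every $D>0$, every slope $\lambda$ of $D$, and every sequence of codes at level $D$,
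\[
\ell_n\ge nR(D)+T_n(\lambda)-4\log n\qquad\mbox{eventually, with prob.\ 1.}
\]
$(b)$ For Lebesgue-almost every $D>0$ there are codes at level $D$ such that, for every slope $\lambda$ of $D$,
\[
\ell_n\le nR(D)+T_n(\lambda)+(\log n)^5\qquad\mbox{eventually, with prob.\ 1.}
\]
These codes also satisfy $E\ell_n\le nR(D)+(\log n)^5$ for all large $n$.
\end{theorem}

Allowing the slope to depend on the data removes the exceptional set and brings the remainder down to $O(\log n)$.

\begin{theorem}
Fix any $D>0$, put $\bar\lambda=\lceil2L/D\rceil$, and let
\[
\Psi_n=\max_{\lambda\in\{0,1/n,2/n,\ldots,\bar\lambda\}}\ \big[\,n(F(\lambda)-\lambda D)+T_n(\lambda)\,\big].
\]
There is a constant $C$ with the following properties. Every sequence of codes at level $D$ has $\ell_n\ge\Psi_n-C\log n$ eventually, with probability one. Some sequence of codes at level $D$ has $\ell_n\le\Psi_n+C\log n$ eventually, with probability one, and also $E[\ell_n-nR(D)]_+=O(\sqrt n)$.
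\end{theorem}

\subsection{Critical Sources}

By Lemma~3 below, $\sigma^2(\lambda)=\lim_nE[T_n(\lambda)^2]/n$ exists, and $T_n(\lambda)$ obeys the central limit theorem and the law of the iterated logarithm with this variance. We call $\lambda$ \emph{critical} if $\sigma(\lambda)=0$.

To describe the critical slopes, consider the worst distribution on the admissible strings:
\begin{equation}\label{eq:minimax}
F_n^*(\lambda)=\max_{\mu\mbox{ \scriptsize on }A_n}F_n(\mu,\lambda)=\min_Q\max_{x\in A_n}[-\log Z_{Q,\lambda}(x)].
\end{equation}
The second equality is the minimax theorem. It shows that $F_n^*$ is subadditive, so $F^*(\lambda)=\lim_nF_n^*(\lambda)/n=\inf_nF_n^*(\lambda)/n$ exists, and $F\le F^*\le L$. The function $F^*$ depends on the source only through the sets $A_n$. It is a lossy version of topological entropy, akin to the logarithm of the maximum diversity in \cite{LM}.

\begin{theorem}
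For each $\lambda\ge0$ the following are equivalent.\\
$(a)$ $\lambda$ is critical.\\
$(b)$ $F(\lambda)=F^*(\lambda)$.\\
$(c)$ $f_\lambda=u-u\circ\theta^{-1}$ for some $u$ with $Ee^{|u|/2}<\infty$.
\end{theorem}

Together with Theorems~1 and~2, this gives the dichotomy for sources with memory.

\begin{corollary}
Let $D>0$.\\
$(a)$ If $D$ has a slope $\lambda$ that is not critical, the best redundancy has order $\sqrt n$. Every sequence of codes has $\liminf_n\Pr\{\ell_n-nR(D)>t\sqrt n\}>0$ for all $t$, and
\[
\limsup_{n\to\infty}\frac{\ell_n-nR(D)}{\sqrt{2n\log\log n}}\ge\sigma(\lambda)\qquad\mbox{with prob.\ 1.}
\]
$(b)$ If $D$ has a critical slope and lies outside the null set of Theorem~1, there are codes with $|\ell_n-nR(D)|=O((\log n)^5)$ with probability one.\\
$(c)$ If some neighborhood of the set of slopes of $D$ consists of critical slopes, there are codes with $|\ell_n-nR(D)|=O(\log n)$ with probability one.
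\end{corollary}

When no string is forbidden, the question reduces to the memoryless one of \cite{DK}.

\begin{corollary}
Suppose that $A_n=A^n$ for all $n$, and let $\lambda>0$.\\
$(a)$ $\lambda$ is critical if and only if it is critical for the memoryless source with marginal $P_1$ and $F(\lambda)=F_1(\lambda)$.\\
$(b)$ For Hamming distortion, $\lambda$ is critical if and only if the source is memoryless and uniform.
\end{corollary}

Thus every other source with full support has redundancy of order $\sqrt n$ under Hamming distortion, at every $D>0$ with $R(D)>0$. Constraints change this picture.

\begin{example}[A Convolutional Source]
Let $\{U_i\}$ be independent fair bits and
\[
X_i=(U_i+U_{i-2},\;U_i+U_{i-1}+U_{i-2})\in\mathbb F_2^2,
\]
with Hamming distortion. Then $P_n$ is uniform on the subgroup $A_n$. The function $F_n(\cdot,\lambda)$ is concave and translation invariant, so $P_n$ maximizes it among the distributions on $A_n$. Every slope is therefore critical, and the redundancy is $O(\log n)$ at every $D>0$. The same argument applies to any source that is uniform on a group in this way.
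\end{example}

{\sl Remark.} We do not know whether Theorem~1$(b)$ holds for every $D$, or with remainder $O(\log n)$. Accordingly, Corollary~1 leaves undecided a null set of levels, at which all slopes are critical and one of them is a limit of noncritical slopes. A remainder $o(\log n)$ in the expected length is impossible even for memoryless sources \cite{Fan}.

\section{Proofs}

\subsection{Preliminaries}

Fix a positive integer $\bar\lambda$, consider only $\lambda\in[0,\bar\lambda]$, and put $\Lambda_n=\{0,1/n,\ldots,\bar\lambda\}$. Constants $C$ may depend on the source, $\rho$, $D$ and $\bar\lambda$, but not on $n$ or $\lambda$.

``With high probability'' (w.h.p.) means with probability $1-O(n^{-2})$. Such events hold eventually with probability one. We often use the following \emph{union bound}: if each of at most $n^C$ random variables $U$ satisfies $Ee^U\le n^C$, then w.h.p.\ all of them are $O(\log n)$ from above.

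Let $\mathcal F_a=\sigma(S_i;\,i\le a)$, and let $1/K$ be the smallest stationary probability of a state. Conditioning on a state shows that there is $\gamma<1$ such that, for $t\ge0$ and every function $\eta$ of $(S_i;\,i\ge a+t)$,
\begin{equation}\label{eq:mix}
E[\,|\eta|\mid\mathcal F_a]\le KE|\eta|,\qquad
\big|E[\eta|\mathcal F_a]-E\eta\big|\le C\gamma^tE|\eta|.
\end{equation}
In particular, the joint law of two disjoint blocks of the source is at most $K$ times the product of their laws.

If $Q$ achieves $F_n(\mu,\lambda)$ and $J=-\log Z_{Q,\lambda}$, the Kuhn--Tucker conditions \cite{Ber} state that
\begin{equation}\label{eq:kt}
\sum_x\mu(x)e^{J(x)-\lambda\rho(x,y)}\le1\quad\mbox{for all }y,\quad\mbox{with equality if }Q(y)>0.
\end{equation}
For $\mu=P_n$ fix a minimizer $Q_{n,\lambda}$ and call the resulting function $J_{n,\lambda}$. Write $J_\lambda(a,b]=J_{b-a,\lambda}(X_{a+1}^b)$, with value $0$ on an empty interval. Averaging (\ref{eq:kt}) over $y$ gives
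\begin{equation}\label{eq:opt}
E\big[e^{J_\lambda(0,n]}Z_{Q,\lambda}(X_1^n)\big]\le1\qquad\mbox{for every }Q.
\end{equation}
Part $(i)$ of the next lemma is a pathwise form of the bounds of Wyner and Ziv \cite{WZ}.

\begin{lemma}$\;$\\
$(i)$ For $a\le b\le c$, the variable $\Delta_\lambda(a,b,c)=J_\lambda(a,c]-J_\lambda(a,b]-J_\lambda(b,c]$ satisfies $Ee^{\Delta}\le1$ and $Ee^{-\Delta}\le K$.\\
$(ii)$ $Ee^{J_{\lambda'}(0,n]-J_\lambda(0,n]}\le e^{nM|\lambda-\lambda'|}$.\\
$(iii)$ $Ee^{J_\lambda(0,n]}\le e^{F_n^*(\lambda)}\le e^{nL}$.
\end{lemma}

{\em Proof:} The first bound in $(i)$ is (\ref{eq:opt}) with $Q=Q_{b-a,\lambda}\times Q_{c-b,\lambda}$. For the second, split $y=(y',y'')$ at time $b$ and write
\[
e^{-\Delta}=\sum_yQ_{c-a,\lambda}(y)\,e^{J_\lambda(a,b]-\lambda\rho(X_{a+1}^b,y')}\,e^{J_\lambda(b,c]-\lambda\rho(X_{b+1}^c,y'')}.
\]
By (\ref{eq:mix}) and (\ref{eq:kt}), the product of the two exponentials has mean at most $K$ for every $y$.

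For $(ii)$, apply (\ref{eq:opt}) at $\lambda'$ with $Q=Q_{n,\lambda}$. For $(iii)$, apply it with the minimizer in (\ref{eq:minimax}). \qed

We now define $f_\lambda$, by the averaging argument familiar from the stability theory of additive functions.

\begin{lemma}
There is a function $f_\lambda$ of $(\ldots,X_{-1},X_0)$ with mean zero such that, for all $n$, the variable $U_n=nF(\lambda)+T_n(\lambda)-J_\lambda(0,n]$ satisfies
\begin{equation}\label{eq:rep}
Ee^{U_n}\le1,\qquad Ee^{-U_n}\le K.
\end{equation}
In particular, $Ee^{|f_\lambda|}<\infty$ and $0\le F_n(\lambda)-nF(\lambda)\le\log K$.
\end{lemma}

{\em Proof:} Let $g_m=J_\lambda(-m,0]-J_\lambda(-m,-1]$ for $m\ge1$. These variables are bounded in $L^2$ by Lemma~1$(i)$. Hence their Ces\`aro averages converge weakly to some $g$ along a subsequence. For fixed $i$, the Ces\`aro averages of $(g_{m+i})_m$ have the same limit. By telescoping,
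\[
\sum_{i=1}^ng_{m+i}\circ\theta^i=J_\lambda(0,n]+\Delta_\lambda(-m,0,n).
\]
So $\sum_{i=1}^ng\circ\theta^i-J_\lambda(0,n]$ is a weak limit of averages of the variables $\Delta_\lambda(-m,0,n)$.

The set of $U\in L^2$ with $Ee^U\le1$ and $Ee^{-U}\le K$ is convex and closed, hence weakly closed, so it contains this limit. Jensen's inequality then gives $0\le F_n(\lambda)-nEg\le\log K$, whence $Eg=F(\lambda)$. Take $f_\lambda=g-F(\lambda)$. \qed

The next two lemmas are proved in the Appendix.

\begin{lemma}
The limit $\sigma^2(\lambda)$ exists, $T_n(\lambda)/\sqrt n$ converges in law to $N(0,\sigma^2(\lambda))$, and $\limsup_nT_n(\lambda)/\sqrt{2n\log\log n}=\sigma(\lambda)$ with probability one.
\end{lemma}

\begin{lemma}
If $\xi$ is a function of $X_1^m$ with mean zero and $\xi_i=\xi\circ\theta^{(i-1)m}$, then $E\max_{r\le N}|\sum_{i\le r}\xi_i|^2\le CN\,E\xi^2$, where $C$ does not depend on $m$.
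\end{lemma}

\subsection{Bounds at a Fixed Distortion Level}

The converse follows the argument of \cite{K00}. For any code at level $D$, (\ref{eq:kt}) and Kraft's inequality give
\begin{equation}\label{eq:conv}
Ee^{J_\lambda(0,n]-\lambda nD-\ell_n}\le\sum_ye^{-\ell(y)}\sum_xP_n(x)e^{J_{n,\lambda}(x)-\lambda\rho(x,y)}\le1.
\end{equation}
Here $y$ runs over the codebook and $\ell(y)$ is the length of its description.

{\em Proof of Theorem 1, (a):} By (\ref{eq:conv}), (\ref{eq:rep}) and Markov's inequality, each of the bounds $\ell_n\ge J_\lambda(0,n]-\lambda nD-2\log n$ and $J_\lambda(0,n]\ge nF(\lambda)+T_n(\lambda)-2\log n$ fails with probability at most $n^{-2}$. Apply the Borel--Cantelli lemma. \qed

For achievability we splice two reproductions, drawn at neighboring slopes, so that the total distortion falls just below $nD$.

\begin{lemma}
Let $D>0$ and $\bar\lambda=\lceil2L/D\rceil$. There are codes at level $D$ with $\ell_n\le Cn$ always and
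\begin{equation}\label{eq:ach}
\ell_n\le\max_{\lambda\in\Lambda_n}\big[J_\lambda(0,n]-\lambda nD\big]+C\log n\qquad\mbox{w.h.p.}
\end{equation}
\end{lemma}

{\em Proof:} Given $X_1^n=x$, for each $\lambda\in\Lambda_n$ draw $Y^\lambda$ with probabilities $Q_{n,\lambda}(y)e^{J_{n,\lambda}(x)-\lambda\rho(x,y)}$. Let $I$ be an interval of the form $(0,k]$ or $(k,n]$, and let $I'$ be its complement in $(0,n]$. Write $Q^I_\lambda$ for the marginal of $Q_{n,\lambda}$ on $I$, and put
\[
r^I_\lambda=\rho(X_I,Y^\lambda_I),\qquad
q^I_\lambda(r)=Q^I_\lambda\{y:\rho(X_I,y)\le r\}.
\]
We claim that w.h.p., for all $\lambda\in\Lambda_n$ and all such $I$,
\begin{equation}\label{eq:ball}
\log q^I_\lambda(r^I_\lambda)\ge\lambda r^I_\lambda-J_\lambda I-C\log n,
\end{equation}
where $J_\lambda I$ stands for $J_\lambda(0,k]$ or $J_\lambda(k,n]$.

Let $\Delta=\Delta_\lambda(0,k,n)$. Apply (\ref{eq:mix}), and sum out the coordinates in $I'$ using (\ref{eq:kt}). This gives
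\[
\Pr\{X_I=x,\,Y_I^\lambda=y,\,\Delta\le t\}\le Ke^tP_{|I|}(x)\,Q^I_\lambda(y)\,e^{J_{|I|,\lambda}(x)-\lambda\rho(x,y)}.
\]
Now sum over the $y$ for which $\rho(x,y)$ has a given value. There are at most $(n+1)^{|A||\hat A|}$ such values, so
\[
\Pr\big\{\Delta\le t,\ q^I_\lambda(r^I_\lambda)\le\epsilon\,e^{\lambda r^I_\lambda-J_\lambda I}\big\}\le Ke^t\epsilon\,(n+1)^{|A||\hat A|}.
\]
Also $\Pr\{\Delta>t\}\le e^{-t}$. Taking $t=4\log n$ and $\epsilon=n^{-C}$ proves (\ref{eq:ball}), since there are $O(n^2)$ pairs $(\lambda,I)$.

By Lemma~1 and the union bound, w.h.p.\ we also have, for all $\lambda\in\Lambda_n$ and all $k$,
\begin{equation}\label{eq:aux}
|\Delta_\lambda(0,k,n)|+|J_{\lambda+1/n}(k,n]-J_\lambda(k,n]|\le C\log n,\qquad J_\lambda(0,n]\le nL+C\log n.
\end{equation}

Let $B(x)=\{y:\rho(x,y)\le nD\}$. Let $\tilde Q$ be the average of the uniform distribution on $\hat A^n$ and of all the measures $Q^{(0,k]}_\lambda\times Q^{(k,n]}_{\lambda+1/n}$, for $0\le k\le n$ and $\lambda,\lambda+1/n\in\Lambda_n$. We show that (\ref{eq:ball}) and (\ref{eq:aux}) imply, for large $n$,
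\begin{equation}\label{eq:mixball}
-\log\tilde Q(B(X_1^n))\le\max_{\lambda\in\Lambda_n}\big[J_\lambda(0,n]-\lambda nD\big]+C\log n.
\end{equation}
Since $q^I_\lambda\le1$, they give $\bar\lambda\,\rho(X_1^n,Y^{\bar\lambda})\le nL+C\log n$, so $Y^{\bar\lambda}\in B(X_1^n)$. Let $\lambda'$ be the least point of $\Lambda_n$ with $Y^{\lambda'}\in B(X_1^n)$. If $\lambda'=0$, then (\ref{eq:mixball}) follows from (\ref{eq:ball}) with $I=(0,n]$, because $J_0=0$.

Otherwise put $\lambda=\lambda'-1/n$ and $r_k=r^{(0,k]}_\lambda+r^{(k,n]}_{\lambda'}$. Then $r_0\le nD<r_n$ and $|r_{k+1}-r_k|\le M$, so $nD-M\le r_k\le nD$ for some $k$. For this $k$,
\begin{align*}
\log\big(Q^{(0,k]}_\lambda\times Q^{(k,n]}_{\lambda'}\big)(B(X_1^n))
&\ge\lambda r_k-J_\lambda(0,k]-J_{\lambda'}(k,n]-C\log n\\
&\ge\lambda nD-J_\lambda(0,n]-C\log n.
\end{align*}
This proves (\ref{eq:mixball}).

It remains to pass from ball probabilities to codes, as in \cite{KZ}. Draw an independent sequence of words from $\tilde Q$, and put $t=1+n\log|A|$. The first $\lceil t/\tilde Q(B(x))\rceil$ words all miss $B(x)$ with probability at most $e^{-t}$. Hence some realization has a match within this range for every $x\in A^n$. Describe the index $i$ of the first match in $\log i+2\log\log(i+2)+C$ nats. The uniform component of $\tilde Q$ ensures that $\log i\le Cn$. Therefore $\ell_n(x)\le-\log\tilde Q(B(x))+C\log n\le Cn$ for all $x$. \qed

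\subsection{Fluctuations in the Slope}

We next estimate how far the maximum in (\ref{eq:ach}) exceeds the value at a slope of $D$. For this we replace $J$ by a function that is exactly concave in $\lambda$.

Let $\bar Q_m$ be the average of $Q_{m,\lambda}$ over $\lambda\in\Lambda_m$, and put $H_m(x,\lambda)=-\log Z_{\bar Q_m,\lambda}(x)$. As a function of $\lambda$ this is smooth and concave, vanishes at $0$, and has derivative in $[0,mM]$. Primes will denote derivatives in $\lambda$. For every $\lambda\in[0,\bar\lambda]$,
\begin{equation}\label{eq:HJ}
Ee^{|H_m(X_1^m,\lambda)-J_\lambda(0,m]|}\le Cm.
\end{equation}
One side of this is (\ref{eq:opt}). For the other, choose $\lambda'\in\Lambda_m$ within $1/m$ of $\lambda$. Then $H_m(x,\lambda)\le J_{m,\lambda'}(x)+\log|\Lambda_m|+M$, and Lemma~1$(ii)$ applies.

Split $(0,n]$ into its maximal dyadic intervals, of which there are at most $1+\log_2n$. Let $\hat H_n(\lambda)$ be the sum of the corresponding functions $H$, each evaluated on its own block of the source. By (\ref{eq:opt}) for a product of measures $\bar Q_m$, and the union bound,
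\begin{equation}\label{eq:JH}
J_\lambda(0,n]\le\hat H_n(\lambda)+C\log n\quad\mbox{for all }\lambda\in\Lambda_n,\quad\mbox{w.h.p.}
\end{equation}
Applying (\ref{eq:HJ}) and (\ref{eq:rep}) on each block gives, for each fixed $\lambda$,
\begin{equation}\label{eq:HT}
|E\hat H_n(\lambda)-nF(\lambda)|\le C(\log n)^2,\qquad
\hat H_n(\lambda)\le nF(\lambda)+T_n(\lambda)+C(\log n)^2\quad\mbox{w.h.p.}
\end{equation}

The following estimate is the heart of the proof.

\begin{lemma}
For $k\ge1$ let $V_k(\lambda)=\max_{n\le2^k}|\hat H_n'(\lambda)-nF'(\lambda)|$, which is defined for almost every $\lambda$. Then
\[
(i)\quad E\int_0^{\bar\lambda}V_k(\lambda)^2d\lambda\le Ck^32^k,\qquad\quad
(ii)\quad E\max_{n\le2^k}\sup_{\lambda\le\bar\lambda}|\hat H_n(\lambda)-nF(\lambda)|\le C2^{k/2}.
\]
\end{lemma}

{\em Proof:} Suppose that $w$ is the difference of two concave functions on $[0,\bar\lambda]$ whose derivatives lie in $[0,b]$. Then $|w'|\le b$, and $w'$ has total variation at most $2b$. Integration by parts gives
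\begin{equation}\label{eq:interp}
\int_0^{\bar\lambda}(w')^2d\lambda\le4b\sup|w|.
\end{equation}

Put $\Gamma_0(\lambda)=H_1(X_1,\lambda)$. For $j\ge1$ and $m=2^{j-1}$, put
\[
\Gamma_j(\lambda)=H_{2m}(X_1^{2m},\lambda)-H_m(X_1^m,\lambda)-H_m(X_{m+1}^{2m},\lambda).
\]
By (\ref{eq:HJ}), Lemma~1$(i)$ and H\"older's inequality, $Ee^{|\Gamma_j(\lambda)|/4}\le C2^j$ for each $\lambda$. Since $\Gamma_j$ is $2^jM$-Lipschitz, summing over $\Lambda_{2^j}$ gives $Ee^{\sup|\Gamma_j|/4}\le C4^j$. Together with (\ref{eq:interp}), this yields
\begin{equation}\label{eq:gamma}
E\sup\Gamma_j^2\le C(j+1)^2,\qquad E\int_0^{\bar\lambda}(\Gamma_j')^2d\lambda\le C(j+1)2^j.
\end{equation}

For $n\le2^k$, telescoping inside each maximal dyadic interval shows that
\[
\hat H_n-E\hat H_n=\sum_{j=0}^k\Sigma_{j,n},\qquad
\Sigma_{j,n}=\sum_{1\le i\le n/2^j}(\Gamma_j-E\Gamma_j)\circ\theta^{(i-1)2^j}.
\]
Apply Lemma~4 for each $\lambda$, integrate, and use (\ref{eq:gamma}). We obtain
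\begin{equation}\label{eq:sigma}
E\int_0^{\bar\lambda}\max_{n\le2^k}\Sigma_{j,n}^2\,d\lambda\le C(j+1)^22^{k-j},\qquad
E\int_0^{\bar\lambda}\max_{n\le2^k}(\Sigma_{j,n}')^2d\lambda\le C(j+1)2^k.
\end{equation}
By the triangle inequality in $L^2(dP\,d\lambda)$, the variable $\max_{n\le2^k}|\hat H_n'-E\hat H_n'|$ has norm at most $Ck^{3/2}2^{k/2}$.

To treat the means, let $w_j=EH_{2^j}-2^jF$. By (\ref{eq:HJ}) and Lemma~2, $\sup|w_j|\le C(j+1)$. So (\ref{eq:interp}) gives $\int(w_j')^2\le C(j+1)2^j$. Since $|E\hat H_n'-nF'|\le\sum_{j\le k}|w_j'|$, part $(i)$ follows.

For $(ii)$, note that $\Sigma_{j,n}(0)=0$, so $\sup\Sigma_{j,n}^2\le2\int|\Sigma_{j,n}\Sigma_{j,n}'|$. By (\ref{eq:sigma}) and the Cauchy--Schwarz inequality,
\[
E\max_{n\le2^k}\sup\Sigma_{j,n}^2\le C(j+1)^{3/2}2^{k-j/2}.
\]
Sum the square roots over $j$, and add the first bound in (\ref{eq:HT}). \qed

{\em Proof of Theorem 2:} By (\ref{eq:rep}) and the union bound, w.h.p.\ the maximum in (\ref{eq:ach}) differs from $\Psi_n$ by at most $C\log n$. The lower bound now follows from (\ref{eq:conv}) and the union bound, and the upper bound from Lemma~5.

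Since $F(\lambda)-\lambda D\le R(D)$ for all $\lambda$, (\ref{eq:ach}) and (\ref{eq:JH}) give $\ell_n-nR(D)\le\sup|\hat H_n-nF|+C\log n$ w.h.p. Lemma~6$(ii)$ and the bound $\ell_n\le Cn$ prove the last assertion. \qed

{\em Proof of Theorem 1, (b):} It suffices to treat $D\ge D_0$ for a fixed $D_0>0$. Define $\hat H_n$ with $\bar\lambda=\lceil2L/D_0\rceil$, and put
\[
\Xi_k(D)=\int_0^{\bar\lambda}\big[V_k(\lambda)-2^{k-1}|F'(\lambda)-D|\big]_+\,d\lambda.
\]
Let $\lambda_D$ be a slope of $D$, and let $2^{k-1}<n\le2^k$. By concavity, $F'\le D$ to the right of $\lambda_D$ and $F'\ge D$ to its left. Hence $\hat H_n'-nD$ on the right, and $nD-\hat H_n'$ on the left, are both at most $V_k-n|F'-D|$. Integrating from $\lambda_D$ gives
\begin{equation}\label{eq:gap}
\max_{\lambda\le\bar\lambda}\big[\hat H_n(\lambda)-\lambda nD\big]\le\hat H_n(\lambda_D)-\lambda_DnD+\Xi_k(D).
\end{equation}

Now integrate over $D$. We have $\int_{\mathbb R}[v-a|c-D|]_+\,dD=v^2/a$ for $v\ge0$ and $a>0$, whatever the value of $c$. Therefore Lemma~6$(i)$ gives
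\[
\int_{\mathbb R}E\,\Xi_k(D)\,dD=2^{1-k}E\int_0^{\bar\lambda}V_k^2\,d\lambda\le Ck^3.
\]
It follows that $\sum_kk^{-5}E\,\Xi_k(D)<\infty$ for almost every $D$. For such a $D$ we have $E\,\Xi_k(D)=o(k^5)$, and $\Xi_k(D)=o(k^5)$ with probability one.

Take the codes of Lemma~5. By (\ref{eq:ach}), (\ref{eq:JH}) and (\ref{eq:gap}),
\[
\ell_n\le\hat H_n(\lambda_D)-\lambda_DnD+\Xi_k(D)+C\log n\qquad\mbox{w.h.p.}
\]
The second bound in (\ref{eq:HT}) now gives the pointwise assertion. Where the last display fails, its left side exceeds its right side by at most $Cn$. Taking expectations and using the first bound in (\ref{eq:HT}) therefore gives the assertion about $E\ell_n$. \qed

\subsection{Proofs for Critical Sources}

The idea is to plant hard blocks in the source. Fix $\lambda$ and $m$, and let $\nu$ achieve $F_m^*(\lambda)$. Choose $d\ge1$ so that all $t$-step transition probabilities of the chain are positive for $t\ge d$. Put $l=m+2d$ and $n=rl$, and divide $(0,n]$ into $r$ segments of length $l$.

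For each $w\in A_m$ and each pair of states, fix a path of $l$ steps that joins the two states, has positive probability, and emits $w$ at its times $d+1,\ldots,d+m$. To \emph{plant} a segment, keep the states at its two endpoints, draw $w$ independently from $\nu$, and substitute the corresponding path. For a set $I$ of segments, let $\mu_I$ be the law of $X_1^n$ after the segments in $I$ have been planted. It is supported on $A_n$.

\begin{lemma}
$F_n(\mu_I,\lambda)\ge(n-|I|l)F(\lambda)+|I|\,(F_m^*(\lambda)-\log K)$. Consequently $F_m^*(\lambda)\le mF^*(\lambda)+2dL+\log K$.
\end{lemma}

{\em Proof:} The unplanted segments form at most $|I|+1$ stretches, whose joint law is the same as in the original source. By (\ref{eq:mix}), this law is at most $K^{|I|}$ times the product of its marginals. The planted words are independent of each other and of the stretches.

Let $j(x)$ be the sum of the functions $J$ from (\ref{eq:kt}) over these pieces. We use the law of the source on each stretch, and $\nu$ on each planted word. The remaining coordinates have nonnegative distortion, so
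\[
E_{\mu_I}e^{j(X)-\lambda\rho(X,y)}\le K^{|I|}\qquad\mbox{for every }y.
\]
Averaging over $y$ and using Jensen's inequality gives $E_{\mu_I}[-\log Z_{Q,\lambda}]\ge E_{\mu_I}j-|I|\log K$ for every $Q$. A stretch of length $s$ contributes $F_s(\lambda)\ge sF(\lambda)$ to $E_{\mu_I}j$, and a planted word contributes $F_m^*(\lambda)$. This proves the first assertion.

For the second, plant every segment and let $r\to\infty$. This gives $lF^*(\lambda)\ge F_m^*(\lambda)-\log K$, and we use $F^*\le L$. \qed

{\em Proof of Theorem 3:} We omit $\lambda$ from the notation.

$(a)\Rightarrow(b)$. Suppose that $F<F^*$, and fix $m$ so large that $\eta=mF^*-lF-\log K>0$. Plant each segment independently with probability $r^{-1/2}$, and let $\mu$ be the resulting law of $X_1^n$. Since $E_{\mu_I}J_n\ge F_n(\mu_I)$ and $F_m^*\ge mF^*$, Lemma~7 gives
\[
E_\mu J_n\ge nF+\eta\,E|I|=nF+\eta\sqrt r.
\]
Given the states at the endpoints, the segments are independent under both laws. The likelihood ratio of each is $1+r^{-1/2}(h-1)$, where $h$ has conditional mean one and is bounded by a constant $C_m$. Hence $E(d\mu/dP_n)^2\le(1+C_m/r)^r\le e^{C_m}$. By Lemma~2 and the Cauchy--Schwarz inequality,
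\[
\eta\sqrt r-\log K\le E_\mu J_n-EJ_n\le e^{C_m/2}\sqrt{{\rm Var}(J_n)}\le e^{C_m/2}\big(\|T_n\|_2+C\big).
\]
Letting $r\to\infty$ shows that $\sigma>0$.

$(b)\Rightarrow(c)$. If $F=F^*$, then Lemmas~1$(iii)$ and~7 give
\begin{equation}\label{eq:crit}
Ee^{J_\lambda(0,n]-nF(\lambda)}\le Ke^{2dL}\qquad\mbox{for all }n.
\end{equation}
By (\ref{eq:rep}) and the Cauchy--Schwarz inequality, $Ee^{T_n/2}\le C$. Since $ET_n=0$, the sums $T_n$ are bounded in $L^1$, hence tight.

A function whose ergodic sums are tight is a measurable coboundary \cite{Sch,AW}. Thus $f=u-u\circ\theta^{-1}$ and $T_n=u\circ\theta^n-u$ for some measurable $u$. By mixing, $(u,u\circ\theta^n)$ converges in law to a pair of independent copies of $u$. Fatou's lemma then gives $Ee^{u/2}\,Ee^{-u/2}\le C$.

$(c)\Rightarrow(a)$. Here $T_n=u\circ\theta^n-u$ is bounded in $L^2$. \qed

{\em Proof of Corollary 1:} Part $(a)$ follows from Theorem~1$(a)$, Lemma~3 and the last assertion of Theorem~2.

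At a critical slope, Theorem~3$(c)$ and the Borel--Cantelli lemma give $T_n=O(\log n)$ with probability one. With Theorem~1, this proves $(b)$ and the lower bound in $(c)$.

For the upper bound in $(c)$, let $O$ be a relatively open set of critical slopes containing the slopes of $D$. By (\ref{eq:crit}) and the union bound, w.h.p.\ every $\lambda\in\Lambda_n\cap O$ satisfies
\[
J_\lambda(0,n]-\lambda nD\le nR(D)+C\log n.
\]
On the compact set $[0,\bar\lambda]\setminus O$ we have $F(\lambda)-\lambda D\le R(D)-\eta$ for some $\eta>0$. By Lemma~6$(ii)$ and the Borel--Cantelli lemma, $\sup|\hat H_n-nF|=o(n)$ with probability one. So by (\ref{eq:JH}), the remaining $\lambda\in\Lambda_n$ eventually satisfy the same inequality. Apply Lemma~5. \qed

{\em Proof of Corollary 2:} Product distributions are admissible, so $F_n^*=nF_1^*$. Hence $F\le F_1\le F_1^*=F^*$. By Theorem~3, $\lambda$ is critical exactly when both inequalities are equalities. Applied to the memoryless source, the same theorem says that the second equality is its criticality. This proves $(a)$.

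Suppose that $\lambda$ is critical, and let $Q=Q_{1,\lambda}$. Lemma~1$(iii)$ gives $Ee^{J_{1,\lambda}}\le e^{F_1^*}=e^{EJ_{1,\lambda}}$, so $J_{1,\lambda}$ is the constant $F(\lambda)$. For Hamming distortion, the matrix $(e^{-\lambda\rho(a,b)})$ is invertible and has equal row and column sums. Therefore $Q$ is uniform.

The product $Q^n$ has $-\log Z_{Q^n,\lambda}\equiv nF(\lambda)\le F_n(\lambda)$, so it is optimal for $P_n$. The equalities in (\ref{eq:kt}) then say that $\sum_xP_n(x)e^{-\lambda\rho(x,y)}$ does not depend on $y$. By invertibility, $P_n$ is uniform. Conversely, the uniform memoryless source is critical by the argument of Example~3. \qed

\section*{Appendix}

{\em Proof of Lemma 3:} We use two published results on the partial sums $T_n$ of an adapted, centered, square-integrable, stationary ergodic sequence. Maxwell and Woodroofe \cite{MW} proved the existence of $\sigma^2$ and the central limit theorem when
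\[
\sum_nn^{-3/2}\|E[T_n|\mathcal F_0]\|_2<\infty.
\]
Zhao and Woodroofe \cite{ZW} proved the law of the iterated logarithm when this series still converges after multiplying its terms by $(\log n)^{3/2}$. It therefore suffices to show that $\|E[T_n|\mathcal F_0]\|_2=O(\log n)$.

Take $k=\lceil\log n/\log(1/\gamma)\rceil$. Then $\|T_k\|_2\le k\|f_\lambda\|_2=O(\log n)$. By Lemma~2, $T_n-T_k$ is within $C$ in $L^2$ of $J_\lambda(k,n]-EJ_\lambda(k,n]$. By (\ref{eq:mix}), the conditional mean of the latter given $\mathcal F_0$ is at most $C\gamma^kn\le C$ in absolute value. \qed

{\em Proof of Lemma 4:} Put $u_i=\sum_{j>i}E[\xi_j|\mathcal F_{im}]$. By (\ref{eq:mix}), $\|u_i\|_2\le C\|\xi\|_2$. The variables $\xi_i+u_i-u_{i-1}$ are martingale differences for the filtration $(\mathcal F_{im})$. Apply Doob's inequality to their sums, and use $E\max_{0\le i\le N}u_i^2\le(N+1)Eu_0^2$. \qed

\end{document}
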